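\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{A R\'emy algorithm for unlabelled binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Markov chain that inserts one leaf at a time and whose $n$th state is exactly uniform on the rooted binary trees with $n$ leaves, without labels or planar order, for every $n$. Hence these trees, ordered by containment, have the normalised matching property. The chain can be chosen so that the rescaled trees converge almost surely to the Brownian continuum random tree.

\emph{AMS 2020 subject classifications: 60C05, 60J80, 05C05, 06A07.}
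\end{abstract}

\section{Introduction}

\emph{Unlabelled binary trees} were enumerated asymptotically by Otter \cite{Ott}; they are the tree shapes of phylogenetics. Let $\bT_n$ be the set of trees, up to root-preserving isomorphism, with a {\sc root} of degree 1, with $n$ other vertices of degree 1, called \emph{leaves}, and with all remaining vertices of degree 3. The cardinalities $w_n=\#\bT_n$ are the Wedderburn--Etherington numbers $1,1,1,2,3,6,11,23,\ldots$, and
\begin{equation}\label{otter}
w_n=c_0\beta^nn^{-3/2}\left(1+c_1/n+O(n^{-2})\right),\qquad\beta=2.4832\ldots,
\end{equation}
for constants $c_0>0$ and $c_1$, see \cite{Ott} and \cite[Section VII.5]{FS}.

A \emph{growth rule} specifies a probability function $p(t,\cdot)$ on the $2n-1$ edges of each $t\in\bT_n$, $n\ge1$. It generates a sequence of trees from the one-leaf tree $T_1$:
\begin{enumerate}
\item[(i)] given $T_1,\ldots,T_n$, draw an edge of $T_n$ from $p(T_n,\cdot)$;
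\item[(ii)] subdivide this edge and attach a new leaf to the new vertex, which gives $T_{n+1}$.
\end{enumerate}
We write $t\prec t'$ if $t'$ can be obtained from $t$ by one such insertion.

R\'emy's algorithm \cite{Rem} takes $p(t,\cdot)$ uniform. It produces uniform \emph{leaf-labelled} trees and, if a side is chosen at random for each new leaf, uniform \emph{plane} trees. After rescaling, they converge almost surely to Aldous's Brownian continuum random tree (CRT) \cite{Ald}, see \cite{CH}. The distribution on $\bT_n$ is not uniform: the probability of a tree is halved for each branch point with two isomorphic subtrees.

Luczak and Winkler \cite{LW} showed that uniform plane $d$-ary trees can be grown at the leaves only. Their construction was extended to Cayley trees in \cite{LPS}, and its binary case was developed in \cite{CS,CCS,CCFT}. Janson \cite{Jan} found conditioned Galton--Watson trees that cannot be grown by adding leaves, while Fleurat \cite{Fle} proved that all those with log-concave offspring distribution can. In all these models, the subtrees at the root can be listed so that they are independent given their sizes. Symmetry destroys this property for uniform unlabelled trees. For such trees there are scaling limits in distribution \cite{MM,HM,PS} and fast samplers for a prescribed size \cite{FP,Stu}, but to our knowledge it has not been decided whether they can be grown. We settle this for rooted binary trees.

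\begin{theo}\label{main}
There is a growth rule under which $T_n$ is uniformly distributed on $\bT_n$ for every $n\ge1$.
\end{theo}

The rule is given by an explicit recursion. It is not the reversal of uniform leaf deletion. Indeed, deleting a uniform leaf from a uniform element of $\bT_5$ gives the two elements of $\bT_4$ with probabilities $11/15$ and $4/15$.

The relation $\prec$ generates the usual containment order on $\bT=\bigcup_n\bT_n$, in which a tree contains the trees induced by subsets of its leaves.

\begin{coro}\label{lym}
\begin{enumerate}
\item[\rm(a)] The order has the normalised matching property: for all $\cA\subseteq\bT_n$,
$$\#\{t'\in\bT_{n+1}:t\prec t'\mbox{ for some }t\in\cA\}/w_{n+1}\ \ge\ \#\cA/w_n.$$
\item[\rm(b)] If $\cA\subseteq\bT$ is closed under leaf deletion, then $\#(\cA\cap\bT_n)/w_n$ is non-increasing in $n$. In particular, the height of a uniform element of $\bT_n$ is stochastically increasing in $n$.
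\item[\rm(c)] Every antichain $\cA\subseteq\bT$ satisfies $\sum_n\#(\cA\cap\bT_n)/w_n\le1$.
\end{enumerate}
\end{coro}

Give all edges unit length. Marckert and Miermont \cite[Theorem 1]{MM} proved that, for $T_n$ uniform on $\bT_n$ and $\mathbf c=1.1300\ldots$, the spaces $\mathbf c\,T_n/\sqrt{2n}$ converge in distribution, for the Gromov--Hausdorff topology, to the CRT coded by twice the standard Brownian excursion. Our second result realises this limit along a single growing tree.

\begin{theo}\label{limit}
The growth rule in Theorem \ref{main} can be chosen so that
$$\frac{\mathbf c\,T_n}{\sqrt{2n}}\rightarrow\mathcal T\qquad\mbox{a.s. for the Gromov--Hausdorff topology,}$$
where $\mathcal T$ is a Brownian CRT.
\end{theo}

As in \cite{LW}, we decompose trees at the first branch point and move probability between neighbouring pairs of subtree sizes. A tree with two identical halves disturbs this balance. The new step is to carry the disturbance towards ever less even splits, by letting one half grow and the other shrink \emph{along the same trajectory of the chain already constructed}. When the smaller half has become a single leaf, the larger one is exactly uniform, and insertion into the root edge absorbs the disturbance.

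Inequalities between ratios of counting sequences keep the probabilities non-negative, as they do in \cite{LW,Fle}. We need the following ones.

\begin{prop}\label{ratios}
The ratios $r_n=w_{n+1}/w_n$ satisfy $r_n\le3$ for all $n\ge1$, and $r_{10}<r_{11}<r_{12}<\cdots$.
\end{prop}

Three natural variants of Theorem \ref{main} are false.

\begin{prop}\label{negative}
Uniform distributions cannot be maintained at all sizes
\begin{enumerate}
\item[\rm(a)] on $\bT_n$, if only edges adjacent to leaves may be selected;
\item[\rm(b)] on multifurcating tree shapes with $n$ leaves, if each new leaf is attached to an edge or a branch point, as in Marchal's algorithm {\rm\cite{Mar}};
\item[\rm(c)] on all unlabelled rooted trees with $n$ vertices, if each new leaf is attached to an existing vertex.
\end{enumerate}
\end{prop}

We do not know whether the trees in (c) can be grown by splitting vertices, nor whether Theorem \ref{main} holds for unrooted trees.

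Section 2 contains the recursive construction. In Section 3 we prove Proposition \ref{ratios}, deduce Theorem \ref{main} and Corollary \ref{lym}, and check Proposition \ref{negative}. In Section 4 we adjust the construction to make it close to R\'emy's on large scales, and we prove Theorem \ref{limit}.

\section{Flows between unlabelled trees}

\subsection{Notation and terminology}

Write $|t|$ for the number of leaves of $t$ and $\bullet$ for the one-leaf tree. The \emph{join} $A*B=B*A$ is obtained by identifying the roots of $A$ and $B$ and adding a new root edge. Every tree other than $\bullet$ is the join of a unique unordered pair. We call the trees $A*A$ \emph{symmetric}. Note that $t\prec t*\bullet$, and that $A\prec A'$ implies $A*B\prec A'*B$.

A \emph{flow of order $n$} is a non-negative matrix $J_n$ on $\bT_n\times\bT_{n+1}$, supported by the pairs $t\prec t'$, whose columns sum to 1 and whose rows all have the same sum. This sum is then $r_n$. The stochastic matrix $J_n/r_n$ maps the uniform distribution on $\bT_n$ to that on $\bT_{n+1}$. So Theorem \ref{main} amounts to the existence of flows of all orders.

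Given flows $J_1,\ldots,J_{n-1}$, define by matrix multiplication
$$g(A,B)=(J_bJ_{b+1}\cdots J_{a-1})(B,A),\qquad A\in\bT_a,\ B\in\bT_b,\ 1\le b\le a\le n,$$
with $g(A,B)=1_{\{A=B\}}$ when $a=b$. For the associated chain, $g(A,B)=\bP(T_b=B\,|\,T_a=A)$. In particular, $0\le g\le1$, $\sum_{B\in\bT_b}g(A,B)=1$ and $g(A,\bullet)=1$. Moreover,
\begin{equation}\label{ck}
\sum_{A\in\bT_a}g(A,B)J_a(A,A')=g(A',B),\qquad\sum_{B'\in\bT_{b+1}}J_b(B,B')g(A,B')=g(A,B),
\end{equation}
for $b\le a<n$ and for $b<a\le n$, respectively.

\subsection{The recursive construction}\label{constr}

Let $n\ge2$ and $m=\lceil n/2\rceil$, and suppose that flows $J_1,\ldots,J_{n-1}$ are given. Fix parameters $R>0$ and $\varepsilon\ge0$; only $\varepsilon=0$ is needed for Theorem \ref{main}. We define functions $x_b$ on $\bT_{n-b}\times\bT_b$ for $1\le b\le n/2$, and $y_b$ on $\bT_{n+1-b}\times\bT_b$ for $1\le b\le m$. They will be the mass that leaves a tree by growth of its larger subtree, and the mass that reaches a tree by growth of its smaller subtree. Start from
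\begin{equation}\label{start}
y_m=\tfrac12+\left(\tfrac12-\varepsilon\right)g\quad\mbox{if $n$ is odd},\qquad
x_m=\tfrac R2+\left(\tfrac R2-\varepsilon\right)g\quad\mbox{if $n$ is even},
\end{equation}
and work downwards in $b$, using alternately
\begin{align}
x_b(A,B)&=R-\sum_{B'}J_b(B,B')\,y_{b+1}(A,B'),&&1\le b<m,\label{xrec}\\
y_b(A',B)&=1-\frac1{r_{n-b}}\sum_Ax_b(A,B)\,J_{n-b}(A,A'),&&1\le b\le n/2.\label{yrec}
\end{align}
Form a matrix $J$ on $\bT_n\times\bT_{n+1}$ by adding up the following contributions. Here $(A,B)$ ranges over the ordered pairs in $\bT_{n-b}\times\bT_b$, and $A\prec A'$, $B\prec B'$.
\begin{enumerate}
\item[(I)] For $b\le n/2$, put $x_b(A,B)J_{n-b}(A,A')/r_{n-b}$ on the entry $(A*B,A'*B)$.
\item[(II)] For $b<m$, put $J_b(B,B')y_{b+1}(A,B')$ on the entry $(A*B,A*B')$.
\item[(III)] For $t\in\bT_n$, put $y_1(t,\bullet)$ on the entry $(t,t*\bullet)$.
\end{enumerate}

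\begin{lemm}\label{balance}
\begin{enumerate}
\item[\rm(a)] There are constants $\eta_b,\kappa_b,\xi_b$ such that $y_b=\eta_b+\kappa_bg$ for $b\le m$ and $x_b=\xi_b-\kappa_{b+1}g$ for $b<m$. They are determined by
\begin{equation}\label{coef}
\xi_b=R-r_b\eta_{b+1}=r_{n-b}(1-\eta_b),\qquad\kappa_b=\kappa_{b+1}/r_{n-b},\qquad b<m,
\end{equation}
with $(\eta_m,\kappa_m)=(\frac12,\frac12-\varepsilon)$ for odd $n$ and $(\eta_m,\kappa_m)=(1-\frac R{2r_m},-\frac{R-2\varepsilon}{2r_m})$ for even $n$. In particular, $x_1$ and $y_1$ are constant functions.
\item[\rm(b)] The rows of $J$ sum to $R+y_1$ and its columns sum to $1$, except that the sum is smaller by $\varepsilon$ in each row or column indexed by a symmetric tree.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Substitute (\ref{ck}) into (\ref{xrec}) and (\ref{yrec}), and use the row and column sums of the given flows. The last claim holds since $g(\cdot,\bullet)=1$.

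(b) Consider the row of $A*B$, to which (III) contributes $y_1$. If $|A|>|B|$, then (I) and (II) contribute $R$ in total, by (\ref{xrec}). If $|A|=|B|$, then (II) is absent, and (I) contributes $x_m(A,B)+x_m(B,A)=R$ for $A\ne B$ and $x_m(A,A)=R-\varepsilon$ for $A=B$.

Consider the column of $A'*B'$. If $|A'|>|B'|=b$, then (I) contributes $1-y_b(A',B')$, by (\ref{yrec}). The remaining $y_b(A',B')$ comes from (II) if $b\ge2$ and from (III) if $b=1$. If $|A'|=|B'|$, only (II) contributes. It gives $y_m(A',B')+y_m(B',A')=1$ for $A'\ne B'$ and $1-\varepsilon$ for $A'=B'$.
\end{proof}

Thus, for $\varepsilon=0$, the matrix $J$ is a flow of order $n$ as soon as all $x_b$ and $y_b$ are non-negative.

\section{Existence of the growth rule}

\subsection{Wedderburn--Etherington numbers and the proof of Proposition \ref{ratios}}

The decomposition into joins gives, for $W(z)=\sum_{n\ge1}w_nz^n$,
\begin{equation}\label{gf}
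W(z)=z+\tfrac12W(z)^2+\tfrac12W(z^2),\qquad\mbox{i.e.}\qquad(1-W(z))^2=1-2z-W(z^2).
\end{equation}
Let $\tilde w_j=w_{j/2}$ for even $j$ and $\tilde w_j=0$ for odd $j$. The first values are as follows, with decimals rounded and $w_{21}=676157$.
\begin{center}\small
\begin{tabular}{c|cccccccccc}
$n$&1&2&3&4&5&6&7&8&9&10\\
$w_n$&1&1&1&2&3&6&11&23&46&98\\
$r_n$&1&1&2&3/2&2&11/6&2.0909&2&2.1304&2.1122\\\hline
$n$&11&12&13&14&15&16&17&18&19&20\\
$w_n$&207&451&983&2179&4850&10905&24631&56011&127912&293547\\
$r_n$&2.1787&2.1796&2.2167&2.2258&2.2485&2.2587&2.2740&2.2837&2.2949&2.3034
\end{tabular}
\end{center}
The induction below is in the spirit of de Bruijn and Erd\H os's argument \cite{BE} for renewal sequences. Here we must also control a term of alternating sign.

\begin{proof}[Proof of Proposition \ref{ratios}]
We begin with the upper bound. Put $Y=z+W(z^2)/2$. Then $W=1-\sqrt{1-2Y}=\sum_{k\ge1}\gamma_kY^k$, where $\gamma_1=1$ and $\gamma_{k+1}/\gamma_k=(2k-1)/(k+1)\le2$. So $W$ is dominated coefficientwise by $Y+2YW$. For $n\ge7$ we compare
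$$w_{n+1}-2w_n\le\sum_{1\le i\le n/2}w_iw_{n+1-2i}+\frac{\tilde w_{n+1}}2
\qquad\mbox{with}\qquad
w_n=\sum_{1\le i<n/2}w_iw_{n-i}+\frac{\tilde w_n(\tilde w_n+1)}2.$$
We have $w_{n+1-2i}\le w_{n-i}$, since $(w_j)$ is non-decreasing. For even $n$, the term $i=n/2$ is $\tilde w_n\le\tilde w_n(\tilde w_n+1)/2$. For $n=2i+1$, the last two terms are $w_i+w_{i+1}/2\le w_iw_{i+1}$, since $w_{i+1}\ge2$. Hence $r_n\le3$. The table covers $n<7$.

Now let $s_n=w_n(r_n-r_{n-1})=w_{n+1}-w_n^2/w_{n-1}$. In view of the table, it suffices to prove
\begin{equation}\label{ind}
s_n\ge6w_{\lceil n/2\rceil},\qquad n\ge17.
\end{equation}
This holds for $17\le n\le20$, as $s_{17},\ldots,s_{20}$ exceed $377$, $542$, $1435$ and $2491$. Let $n\ge21$ and assume (\ref{ind}) up to $n-1$. Put $\rho=r_{n-1}\in[2.3,3]$, $u=1/\rho$ and $d_k=\rho w_k-w_{k+1}$. Then $r_k\le\rho$ and $d_k\ge0$ for $k<n$, while $d_{n-1}=0$ and $d_n=-s_n$. We square the identity
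$$(1-\rho z)(1-W(z))=1-(\rho+1)z+\sum_{k\ge1}d_kz^{k+1},$$
apply (\ref{gf}) and read off the coefficient of $z^{n+1}$:
\begin{equation}\label{square}
2s_n=\sum_{k=1}^{n-2}d_kd_{n-1-k}+\tilde w_{n+1}-2\rho\tilde w_n+\rho^2\tilde w_{n-1}.
\end{equation}
Keep only the first four and the last four terms of the sum. For $k\le4$,
$$d_{n-1-k}=w_{n-1-k}\sum_{i=1}^k\frac{s_{n-i}}{w_{n-i}}\ge\sum_{i=1}^ku^{k+1-i}s_{n-i}.$$
Since $\sum_{k=i}^4d_ku^{k+1-i}$ telescopes to $w_i-3u^{5-i}>0$, we obtain
$$s_n\ge\sum_{i=1}^4(w_i-3u^{5-i})s_{n-i}+\tfrac12\left(\tilde w_{n+1}-2\rho\tilde w_n+\rho^2\tilde w_{n-1}\right).$$
Let $m=\lceil n/2\rceil$. The induction hypothesis and $w_{m-j}\ge u^jw_m$ yield
$$\frac{s_n}{w_m}\ge\begin{cases}6(1+2u+2u^2-6u^3-6u^4)-\rho,&\mbox{$n$ even},\\
6(2u+3u^2-3u^3-6u^4-3u^5)+(1+\rho)/2,&\mbox{$n$ odd}.\end{cases}$$
Both polynomials in brackets are concave on $[1/3,10/23]$. Evaluation at the endpoints shows that they are at least $3/2$ and $4/5$ there, respectively. The two lower bounds are therefore at least $9-3$ and $4.8+1.65$, which proves (\ref{ind}).
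\end{proof}

\subsection{Positivity and the proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
The flow $J_1$ is the $1\times1$ matrix with entry 1. Given $J_1,\ldots,J_{n-1}$, apply Section \ref{constr} with $\varepsilon=0$ and
$$R=\min_{a\ge m}r_a=\min\{r_m,r_{m+1}\}.$$
We show, in the order in which the functions are defined, that $0\le x_b\le R$ and $0\le y_b\le1$. This holds for (\ref{start}). If $0\le x_b\le R$, then (\ref{yrec}) gives $0\le y_b\le1$, because $n-b\ge m$ and so $r_{n-b}\ge R$. If $0\le y_{b+1}\le1$, then (\ref{xrec}) gives
$$R-r_b\le x_b\le R.$$
It remains to check $x_b\ge0$ when $b<m$ and $r_b>R$. By Proposition \ref{ratios} and the table, there are six such pairs $(m,b)$.
\begin{itemize}
\item Let $m\in\{4,6,8,10\}$ and $b=m-1$. Then $R=r_m$, so $y_m=(1+g)/2$ for odd $n$ and $y_m=(1-g)/2$ for even $n$. By (\ref{ck}), we get $x_b\ge r_m-(r_{m-1}+1)/2$, which is non-negative in all four cases.
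\item Let $m\in\{5,6\}$ and $b=3$. Then $R=11/6$ and $x_4\ge R-r_4=1/3$. As $r_{n-4}\le3$, we get $y_4\le8/9$ and $x_3\ge11/6-16/9>0$.
\end{itemize}
By Lemma \ref{balance}, $J_n=J$ is a flow. To obtain $p(t,\cdot)$, divide $J_n(t,t')/r_n$ equally among the edges of $t$ at which insertion produces $t'$.
\end{proof}

\subsection{Consequences and limitations}

\begin{proof}[Proof of Corollary \ref{lym}]
Take $(T_n)$ from Theorem \ref{main}. In (a), the event $T_n\in\cA$ implies that $T_{n+1}$ belongs to the set on the left. In (b), $T_{n+1}\in\cA$ implies $T_n\in\cA$, and this applies to the trees of height at most $h$. In (c), the events $\{T_n\in\cA\}$, $n\ge1$, are disjoint.
\end{proof}

\begin{proof}[Proof of Proposition \ref{negative}]
In each case a single tree violates the necessary condition analogous to Corollary \ref{lym}(a). In (a), the complete binary tree with $n=2^j\ge4$ leaves has only one successor, but $w_{n+1}>w_n$. In (b), there are 766 shapes with 9 leaves and 2312 with 10 leaves \cite[A000669]{OEIS}. The shape with a single branch point has three successors, and $3/2312<1/766$. In (c), there are 4 trees with 4 vertices and 9 with 5 vertices. The star rooted at its centre has two successors, and $2/9<1/4$.
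\end{proof}

\section{Limiting results for the growing trees}

By (\ref{otter}),
\begin{equation}\label{rasy}
r_n=\beta\left(1-\frac3{2n}+O(n^{-2})\right).
\end{equation}
The rule of Section 3 therefore gives the move (III) probability about $3/(2n)$, whereas R\'emy's algorithm selects the root edge with probability about $1/(2n)$. To match the latter we now take
$$R=\beta(1-2/n).$$
This exceeds $r_m$ for large $n$, so symmetric trees need an additional outlet. In what follows, $C$ denotes a finite constant that may change from line to line.

\subsection{A growth rule close to R\'emy's}

Let $n_0$ be a large odd integer, and keep the flows of Section 3 for $n<n_0$. For $n\ge n_0$ we proceed by induction, with $R$ as above.

If $n$ is odd, let $J_n$ and $J_n'$ be the matrices of Section \ref{constr} for $\varepsilon=0$ and $\varepsilon=1/2$, respectively. By Lemma \ref{balance}, the columns of $J_n'$ sum to $1/2$ at symmetric trees and to 1 elsewhere. Its rows therefore sum to $r_n'=(w_{n+1}-w_m/2)/w_n$.

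If $n$ is even, take $\varepsilon=1/4$ and obtain $J_n$ from $J$ by three changes:
\begin{itemize}
\item add $1/4$ to the entry $(t,t*\bullet)$ for each symmetric $t\in\bT_n$;
\item in (I) for $b=1$, replace $x_1J_{n-1}/r_{n-1}$ by $(x_1-r_{n-1}'/2)J_{n-1}/r_{n-1}+J_{n-1}'/2$;
\item in (III), replace $y_1$ by $y_1-w_m/(4w_n)$.
\end{itemize}
The first change makes all row sums equal, and the other two keep them equal. Only the columns $t*\bullet$ are affected. Since $r_{n-1}'/r_{n-1}=1-w_m/(2w_n)$, the sum in such a column changes by
$$\tfrac141_{\{t\rm\ symmetric\}}-\frac{r_{n-1}'}{2r_{n-1}}+\tfrac12\left(1-\tfrac121_{\{t\rm\ symmetric\}}\right)-\frac{w_m}{4w_n}=0.$$
So $J_n$ has the row and column sums of a flow in both cases.

\begin{lemm}\label{positive}
We have $\eta_b=(b+O(1))/n$, uniformly in $1\le b\le m$. If $n_0$ is large enough, then for $n\ge n_0$ all $x_b$ and $y_b$ above are non-negative, and so are $x_1-r'_{n-1}/2$ and $y_1-w_m/(4w_n)$ for even $n$. In particular, all $J_n$ are flows.
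\end{lemm}

\begin{proof}
The constants in (\ref{coef}) do not depend on the earlier flows, so our estimates do not depend on $n_0$. Write $\eta_b=(b+z_b)/n$. Then $z_m=O(1)$, and (\ref{coef}) and (\ref{rasy}) give
$$r_{n-b}z_b-r_bz_{b+1}=(n-b)r_{n-b}+(b+1)r_b-nR=O(1/b).$$
Multiply by $w_{n-b}w_b$ and put $M_b=w_{n+1-b}w_b$ to get $M_bz_b-M_{b+1}z_{b+1}=O(M_b/b)$. By (\ref{otter}), $M_j/M_b\le C(b/j)^{3/2}$ for $b\le j\le m$. Summation yields
$$|z_b|\le C+C\sum_{j\ge b}j^{-1}(b/j)^{3/2}\le C_0$$
for some constant $C_0\ge1$.

Let $n$ be large. For $b\ge10C_0$ we have $\eta_b\ge0.9\,b/n\ge0.45\,b/m\ge0.45\cdot2^{b-m}$. For $b<10C_0$, downward induction in (\ref{coef}) gives
$$r_{n-b}\eta_b\ge r_{n-b}-R=\beta/(2n)+O(n^{-2}),$$
so that $\eta_b\ge1/(3n)\ge0.45\cdot2^{b-m}+w_m/(4w_n)$.

For odd $n$ we have $0\le\kappa_b\le1/2$. For even $n$, $\kappa_m\rightarrow-1/2+1/(4\beta)>-0.4$, and $r_{n-b}\ge2$ gives $-0.45\cdot2^{b-m}\le\kappa_b\le0$. Since $0\le g\le1$, the claims about $y_b$ follow. For $b<m$ we have $x_b\ge2(1-\eta_b)-1/2>0$, as $\eta_b\le1/2+O(1/n)$. For even $n$, clearly $x_m>0$. Finally, $x_1\rightarrow\beta$ and $r_{n-1}'/2\rightarrow\beta/2$.
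\end{proof}

We now turn the flows into probabilities on edges. We define $p(t,\cdot)$ realising $J_n/r_n$ and, for odd $n\ge n_0$, also $p'(t,\cdot)$ realising $J_n'/r_n'$. For $n<n_0$ keep the rule of Section 3. For $n\ge n_0$ and $t=A*B$ with $|A|\ge|B|=b$, assign the following weights and divide them by the row sum.
\begin{itemize}
\item The root edge gets the amount in (III), as modified above, plus $1/4$ if $t$ is symmetric.
\item If $|A|>|B|$, an edge $e$ of $A$ gets $x_b(A,B)p(A,e)$. For even $n$ and $b=1$, this is replaced by $(x_1-r_{n-1}'/2)p(A,e)+r_{n-1}'p'(A,e)/2$. An edge $e$ of $B$ gets $y_{b+1}(A,B^e)r_bp(B,e)$, where $B^e$ results from insertion at $e$.
\item If $|A|=|B|$, the edges of each subtree get their $p$-probabilities in that subtree, multiplied by $(R-\frac141_{\{A=B\}})/2$.
\end{itemize}
From now on, $(T_n)$ is grown by this rule $p$. Each $T_n$ is uniform on $\bT_n$. Call a measure on the edges of $t$ \emph{admissible} if it is a mixture of $p(t,\cdot)$ and, where defined, $p'(t,\cdot)$.

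\begin{lemm}\label{onestep}
Let $t=A*B\in\bT_k$ with $k\ge n_0$ and $a=|A|\ge b=|B|$, and put $\varphi(t)=g(A,B)w_{\lceil k/2\rceil}/w_a$. Every admissible measure on $t$ can be written as
$$\pi_0\delta_{\rm root\ edge}+\pi_Aq_A+\pi_Bq_B+\vartheta,$$
where $q_A$ and $q_B$ are admissible on $A$ and $B$, the signed measure $\vartheta$ has total variation at most $C\varphi(t)$, and $\pi_0,\pi_A,\pi_B\ge0$ satisfy, uniformly in $t$,
$$\pi_0=\frac1{2k}+O(k^{-2}),\qquad\pi_A=\frac{a+O(1)}k,\qquad\pi_B=\frac{b+O(1)}k.$$
\end{lemm}

\begin{proof}
The claim is preserved by mixtures, so consider $p$ or $p'$. Its row sum is $r=\beta(1-3/(2k)+O(k^{-2}))$. Take $\pi_0=1-R/r$. If $a=b$, take $\pi_A=\pi_B=R/(2r)$. Then $\vartheta=0$ unless $A=B$, in which case $\varphi(t)=1$.

If $a>b$, take $\pi_A=\xi_b/r=r_a(1-\eta_b)/r$ and $\pi_B=r_b\eta_{b+1}/r=R/r-\pi_A$. These satisfy the estimates by Lemma \ref{positive}. The remainder $\vartheta$ consists of the terms containing $g$. By (\ref{ck}), its total variation is $2|\kappa_{b+1}|g(A,B)/r$. By (\ref{coef}), with $m=\lceil k/2\rceil$, we have $|\kappa_{b+1}|=|\kappa_m|w_{k+1-m}/w_a\le Cw_m/w_a$.
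\end{proof}

\subsection{Insertion probabilities in typical trees}

For a vertex $v\ne\mbox{\sc root}$ of $t$, let $e_v$ be the edge from $v$ towards the {\sc root}. The \emph{fringe subtree} $t_v\in\bT$ consists of $e_v$ and all edges above $v$. Let $N$ be large and $\ell=N^{9/10}$. Call $t\in\bT_n$, $N\le n\le2N$, \emph{good} if
\begin{enumerate}
\item[(G1)] each fringe subtree $t_v$ has height at most $|t_v|^{1/2}\log N$;
\item[(G2)] $\sum_{v:|t_v|\ge\ell}\varphi(t_v)\le N^{-2}$.
\end{enumerate}

\begin{lemm}\label{good}
\begin{enumerate}
\item[\rm(a)] With probability $1-O(1/N)$, all the trees $T_N,\ldots,T_{2N}$ are good.
\item[\rm(b)] Uniformly over good $t\in\bT_n$, vertices $v$ with $|t_v|\ge\ell$ and children $u$ of $v$,
$$p(t,e_v)=\frac{1+O(N^{-1/3})}{2n},\qquad\sum_{e\in t_u}p(t,e)\le C\,\frac{|t_u|}N.$$
\end{enumerate}
\end{lemm}

\begin{proof}
(a) A tree in $\bT_n$ with a given fringe subtree $s\in\bT_k$ arises by substituting $s$ for a leaf edge of a tree in $\bT_{n-k+1}$. So there are at most $nw_{n-k+1}$ such trees, and each has at most $n$ fringe copies of $s$. Also $w_kw_{n-k+1}\le Cw_n$, by (\ref{otter}). Hence, for any $f\ge0$,
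\begin{equation}\label{fringe}
\bE\sum_{v:|(T_n)_v|=k}f((T_n)_v)\le Cn^2\,\bE f(T_k).
\end{equation}
Panagiotou and Stufler \cite[Theorem 1.2]{PS} proved that $\bP({\rm height}(T_k)\ge x)\le Ce^{-cx^2/k}$ for some $c>0$ and all $k\ge1$, $x\ge0$. Thus (G1) fails for $T_n$ with probability at most $CN^3e^{-c\log^2N}$.

Next, $\sum_Bg(A,B)=1$ gives $\bE\varphi(T_k)\le kw_{\lceil k/2\rceil}/w_k\le Ck\beta^{-k/2}$. By (\ref{fringe}) and Markov's inequality, (G2) fails with probability at most $CN^6\beta^{-\ell/2}$. It remains to sum over $n$.

(b) Let $v_1,\ldots,v_h=v$ be the non-root vertices on the path to $v$, and $k_i=|t_{v_i}|$. Then $k_1=n$, all $k_i\ge\ell$, and $h\le\sqrt n\log N$. Apply Lemma \ref{onestep} successively to $t_{v_1},\ldots,t_{v_h}$. The coefficient of the admissible measure on $t_{v_j}$ is
$$\prod_{i<j}\frac{k_{i+1}+O(1)}{k_i}=\frac{k_j}n\left(1+O(h/\ell)\right)=\frac{k_j}n\left(1+O(N^{-1/3})\right).$$
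These coefficients are bounded, so the remainders $\vartheta$ contribute $O(N^{-2})$ in total, by (G2). The last application, at $v$, multiplies the coefficient by $(1+O(1/\ell))/(2k_h)$ for the edge $e_v$, and by at most $C|t_u|/k_h$ for the subtree $t_u$.
\end{proof}

\subsection{Almost sure convergence and the proof of Theorem \ref{limit}}

We trim the trees at a mass threshold, as in \cite{MM}, and follow the trimmed tree while the size doubles. We use Freedman's inequality \cite{Fre}: if a martingale $M$ starts at 0, has increments bounded in modulus by $\delta$, and has conditional variances summing to at most $V$, then
\begin{equation}\label{freedman}
\bP\left(\max_j|M_j|\ge x\right)\le2\exp\left(-\frac{x^2}{2V+2\delta x}\right).
\end{equation}

\begin{proof}[Proof of Theorem \ref{limit}]
Vertices keep their identity under insertions. Let $S$ consist of the {\sc root} and the vertices $v$ of $T_N$ with $|(T_N)_v|\ge\ell$. We consider times $N\le n\le2N$ and stop all processes at the first time when $T_n$ is not good. By Lemma \ref{good}(a), stopping occurs with probability $O(1/N)$.

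\emph{Distances within $S$.} For $v\in S$, let $H_n(v)$ be the distance from the {\sc root} to $v$ in $T_n$, and $X_n(v)=H_n(v)/\sqrt n$. Every edge on this path has at least $\ell$ leaves above it. By Lemma \ref{good}(b), $H_n(v)$ increases by one with conditional probability $H_n(v)(1+O(N^{-1/3}))/(2n)$, and otherwise stays constant. Before stopping, $X_n(v)\le\log N$, so
$$\bE\left(X_{n+1}(v)-X_n(v)\,\middle|\,T_1,\ldots,T_n\right)=O(N^{-4/3}\log N).$$
The martingale part of $X_n(v)$ has increments bounded by $N^{-1/2}$, with conditional variances $O(N^{-3/2}\log N)$. Apply (\ref{freedman}) with $x=N^{-1/5}$ and sum over the at most $2N$ vertices of $S$. With probability $1-O(1/N)$,
\begin{equation}\label{heights}
|X_n(v)-X_N(v)|\le2N^{-1/5}\qquad\mbox{for all $v\in S$ and $N\le n\le2N$.}
\end{equation}
The highest common ancestor of two vertices of $S$ belongs to $S$ and is not changed by insertions. So (\ref{heights}) implies that all rescaled distances within $S$ change by $O(N^{-1/5})$. Apply this to vertices of $S$ that are adjacent in $T_N$. It follows that, in $T_n/\sqrt n$, each point of the subtree spanned by $S$ lies within $O(N^{-1/5})$ of $S$.

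\emph{The remaining subtrees.} The rest of $T_n$ consists of fringe subtrees attached to the subtree spanned by $S$. Each of them either is present at time $N$ with fewer than $\ell$ leaves, or is created later as a single leaf. There are at most $2N$ of them. Fix one, and let $L_n$ be its number of leaves at time $n$. Its attachment vertex has at least $\ell$ leaves above it. By Lemma \ref{good}(b), $L_n$ increases by one with conditional probability at most $CL_n/N$.

The increments of $\log(L_n+\ell)$ therefore lie in $[0,1/\ell]$, with conditional means at most $C/N$ and conditional variances at most $C/(N\ell)$. By (\ref{freedman}) with $x=1$, we have $L_{2N}\le C\ell$ except with probability $2e^{-\ell/C}$. So, with probability $1-O(1/N)$, all these subtrees have at most $C\ell$ leaves throughout. By (G1), their heights are then $O(N^{9/20}\log N)$.

\emph{Conclusion.} With probability $1-O(1/N)$, for all $N\le n\le2N$, the set $S$ is $O(N^{-1/20}\log N)$-dense in $T_n/\sqrt n$, and its distances differ from those in $T_N/\sqrt N$ by $O(N^{-1/5})$. On this event,
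$$\max_{N\le n\le2N}d_{\rm GH}\left(\frac{T_n}{\sqrt n},\frac{T_N}{\sqrt N}\right)\le CN^{-1/20}\log N.$$
Both this bound and the exceptional probabilities are summable along $N=2^j$. By the Borel--Cantelli lemma, $(T_n/\sqrt n)$ is a.s. a Cauchy sequence. It converges because the Gromov--Hausdorff space is complete. Each $T_n$ is uniform on $\bT_n$, so \cite[Theorem 1]{MM} identifies the distribution of the limit.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ald} D.~Aldous. The continuum random tree I. \emph{Ann. Probab.} 19, 1991.
\bibitem{BE} N.~G. de Bruijn and P.~Erd\H os. On a recursion formula and on some Tauberian theorems. \emph{J. Res. Nat. Bur. Standards} 50, 1953.
\bibitem{CCFT} A.~Caraceni, N.~Curien, W.~Fleurat and A.~Twigt. Sweet trims are made of threes: a c\`adl\`ag erasure of the Brownian tree. arXiv:2604.14138, 2026.
\bibitem{CCS} A.~Caraceni, N.~Curien and R.~Stephenson. Where do (random) trees grow leaves? \emph{J. \'Ec. polytech. Math.} 13, 2026.
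\bibitem{CS} A.~Caraceni and A.~Stauffer. Polynomial mixing time of edge flips on quadrangulations. \emph{Probab. Theory Related Fields} 176, 2020.
\bibitem{CH} N.~Curien and B.~Haas. The stable trees are nested. \emph{Probab. Theory Related Fields} 157, 2013.
\bibitem{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.
\bibitem{Fle} W.~Fleurat. Growing conditioned BGW trees with log-concave offspring distributions. arXiv:2411.03065, 2024.
\bibitem{Fre} D.~A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3, 1975.
\bibitem{FP} \'E.~Fusy and C.~Pivoteau. Leap generators for composition schemes. arXiv:2605.06471, 2026.
\bibitem{HM} B.~Haas and G.~Miermont. Scaling limits of Markov branching trees with applications to Galton--Watson and random unordered trees. \emph{Ann. Probab.} 40, 2012.
\bibitem{Jan} S.~Janson. Conditioned Galton--Watson trees do not grow. In \emph{Fourth Colloquium on Mathematics and Computer Science}, DMTCS Proc. AG, 2006.
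\bibitem{LW} M.~Luczak and P.~Winkler. Building uniformly random subtrees. \emph{Random Structures Algorithms} 24, 2004.
\bibitem{LPS} R.~Lyons, R.~Peled and O.~Schramm. Growth of the number of spanning trees of the Erd\H os--R\'enyi giant component. \emph{Combin. Probab. Comput.} 17, 2008.
\bibitem{Mar} P.~Marchal. A note on the fragmentation of a stable tree. In \emph{Fifth Colloquium on Mathematics and Computer Science}, DMTCS Proc. AI, 2008.
\bibitem{MM} J.-F. Marckert and G.~Miermont. The CRT is the scaling limit of unordered binary trees. \emph{Random Structures Algorithms} 38, 2011.
\bibitem{OEIS} OEIS Foundation. \emph{The On-Line Encyclopedia of Integer Sequences}.
\bibitem{Ott} R.~Otter. The number of trees. \emph{Ann. of Math.} 49, 1948.
\bibitem{PS} K.~Panagiotou and B.~Stufler. Scaling limits of random P\'olya trees. \emph{Probab. Theory Related Fields} 170, 2018. Theorem numbers refer to arXiv:1502.07180.
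\bibitem{Rem} J.-L. R\'emy. Un proc\'ed\'e it\'eratif de d\'enombrement d'arbres binaires et son application \`a leur g\'en\'eration al\'eatoire. \emph{RAIRO Inform. Th\'eor.} 19, 1985.
\bibitem{Stu} B.~Stufler. Linear time sampling of P\'olya trees. arXiv:2606.23439, 2026.
\end{thebibliography}

\end{document}
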